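\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Exact Fluctuation-Dissipation Temperatures of Multispin Observables
in Nonequilibrium Kinetic Ising Models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the dynamical temperature of two-parameter kinetic Ising models
from products of spins to all local observables, and prove that, for
positive rates, it is common to all of them only under detailed balance.
At the voter critical point, in any dimension $d\ge2$, we determine the
limit fluctuation-dissipation ratio $X_\infty$ of every local observable
that overlaps the slowest mode of its parity. In two dimensions,
$X_\infty=3/[2(n+2)]$ for the $n$th power of the block magnetization
($n$ odd) and $X_\infty=0$ for the energy, whatever the local coupling to
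the field. Of these values, only the case $n=1$ was known.
\end{abstract}

\maketitle

At equilibrium any observable can serve as a thermometer. By the
fluctuation-dissipation theorem (FDT), its response $R(t,t')$ to a field
applied at time $t<t'$ and its autocorrelation $C(t,t')$ satisfy
$TR=\partial_tC$. In an aging system the ratio $X=TR/\partial_tC$ departs
from unity. Its long-time limit $X_\infty$ has been used to define an
effective temperature \cite{CUKU} and, at criticality, has been identified
as a universal amplitude ratio \cite{GL}. Whether all thermometers then
agree is a delicate matter. They do in the Gaussian model, but not at first
order in $4-d$ \cite{CG}. In the zero-temperature Ising chain $X_\infty$
is $\frac12$ for spins and $0$ for domain walls, whereas simulations of the
critical two-dimensional model suggest a single value \cite{MAYER}.

Without detailed balance, $T$ itself must first be defined. Sastre, Dornic
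and Chat\'e (SDC) \cite{SDC} extracted it from the equal-time limit of the
FDT, showed that all products of spins give the same value, and concluded
that it does not depend on the observable. For the voter model they obtained
$X_\infty=\frac12$ for the magnetization, but had to leave the energy
undetermined. The magnetization result has since been extended to other
linear models, graphs and dimensions \cite{HASE,CS,HS} and checked in a
three-state model \cite{CTO}. Violations of the stationary FDT at finite time
differences were found in the models of SDC \cite{ACL}, and
observable-dependent temperatures in other driven systems \cite{MBD}. To our
knowledge, $X_\infty$ has not been obtained for any nonlinear observable of
the voter model in $d\ge2$.

In this Letter, we treat general local observables at both short and long
times. We first prove that the temperature of SDC is shared by all of them
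only on the Glauber line. We then compute $X_\infty$ at the voter point in
every dimension $d\ge2$. In two dimensions the value $\frac12$ turns out to
be the first of an infinite sequence $\frac12,\frac3{10},\frac3{14},\dots$,
which does not depend on how the field is coupled, while the ratio for the
energy vanishes as $1/\ln t$. Some technical estimates are given in the notes.

We consider spins $\sigma_r=\pm1$ which flip at rate
$W_r=\frac12(1-\sigma_rf_r)$. In the square-lattice family of
Ref.~\cite{OMS}, $f_r=\tanh(\beta_jH_r)$, where $H_r$ is the sum of the
neighboring spins, $j=|H_r|/2$, and $\beta_j\ge0$. The Glauber line is
$\beta_1=\beta_2$. We write $\sigma_S=\prod_{r\in S}\sigma_r$, expand
observables as $F=\sum_S\widehat F(S)\sigma_S$, set
$\|F\|=\sum_S|\widehat F(S)|$, and let $\partial_r$ be the derivative of this
polynomial with respect to $\sigma_r$. The generator
$\cL=\sum_r(f_r-\sigma_r)\partial_r$ obeys
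\begin{equation}
\label{gamma}
\cL(FG)-F\cL G-G\cL F=2\sum_r(1-\sigma_rf_r)\partial_rF\,\partial_rG .
\end{equation}
A field $h$ conjugate to a local observable $B$ changes $W_r$ by
$-\frac12h\sigma_rg_r\partial_rB$ to first order. The prescription of SDC,
$H_r\to H_r+h\partial_rB$ at fixed $j$, corresponds to
$g_r=\beta_j(1-f_r^2)$ and involves an additional parameter $\beta_0$.
With $P_v=e^{v\cL}$,
\begin{align}
C(t,t')&={\rm Cov}_t(B,P_{t'-t}B),\nonumber\\
R(t,t')&=\sum_r\av{g_r\,\partial_rB\;\partial_rP_{t'-t}B}_t .
\label{CR}
\end{align}
In a stationary state, Eq.~(\ref{gamma}) gives for $R/\partial_tC$ at
$t'=t^+$
\begin{equation}
\label{bdyn}
\beta_{\rm dyn}[B]=\frac{\sum_r\av{g_r(\partial_rB)^2}}
{\sum_r\av{(1-\sigma_rf_r)(\partial_rB)^2}} .
\end{equation}
For a product of spins each $(\partial_rB)^2$ is constant, so in a
homogeneous state (\ref{bdyn}) reduces to the value of SDC.

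Our first result delimits this agreement. {\it Let $\beta_1,\beta_2$ be
finite, and take the coupling of SDC and any stationary state on
$\mathbb{Z}^2$. If $\beta_{\rm dyn}[B]=\beta$ for all nonconstant local $B$,
then $\beta_0=\beta_1=\beta_2=\beta$.} The converse holds in a Gibbs state,
where the conditional mean of $\sigma_r$ is $f_r$ \cite{NOTEMULT}.

Indeed, by hypothesis the quadratic form
$\sum_r\av{[g_r-\beta(1-\sigma_rf_r)](\partial_rB)^2}$ vanishes, and so does
the associated bilinear form. Evaluate the latter on $\sigma_r$ and
$\sigma_rF$, where $F$ is the indicator of a finite pattern which covers the
neighbors of $r$ but not $r$. All patterns have positive probability, so
\begin{equation}
\label{cond}
\beta_j(1-f_r^2)=\beta(1-f_ru_r),
\end{equation}
with $u_r$ the mean of $\sigma_r$ given the pattern. Put
$f=\tanh(2j\beta_j)$. If $f=0$, in particular if $j=0$, then $\beta_j=\beta$.
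Otherwise (\ref{cond}) forces $u_r=u\,{\rm sgn}H_r$, where $u$ depends only
on $j$. Take a configuration with $\sigma_rH_r=2js$ at every site, $s=\pm1$.
For $s=1$ we use the uniform one ($j=2$) or stripes of width two ($j=1$), and
for $s=-1$ their products with a checkerboard. The probability of seeing it
in an $N\times N$ box is stationary, so gains balance losses. Dropping the
gains at boundary sites and dividing by $N^2$ times this probability, we get
\[
\frac{1+sf}{2}\,\frac{1-su}{1+su}\le\frac{1-sf}{2}+O(1/N).
\]
Thus $sf\le su$ for both signs of $s$. Hence $u=f$, and (\ref{cond}) gives
$\beta_j=\beta$.

On a torus whose side is a multiple of four, thermometers that disagree can
be written down. Let $B$ be the indicator of a configuration in which all
sites have the same $j$ and the same rate $w$. Call $p$ its probability, and
$p'$ the mean probability of the configurations one flip away. Stationarity
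reads $(1-w)p'=wp$, whence
\[
\beta_{\rm dyn}[B]=\frac{2\beta_jw(1-w)(p+p')}{wp+(1-w)p'}=\beta_j .
\]
The uniform configuration and the stripes of widths two and one therefore
read exactly $\beta_2$, $\beta_1$ and $\beta_0$, however large the torus.
No tuning of $\beta_0$ can reconcile the first two.

We now turn to the voter model on $\mathbb{Z}^d$, $d\ge2$, for which
$f_r=m_r\equiv H_r/2d$, started from independent unbiased spins. Let $e$ be a
unit vector and $\rho(t)=\av{1-\sigma_0\sigma_e}_t$. For a local $F$ which is
even under spin reversal and vanishes on the two uniform configurations, set
\[
\nu[F]=\lim_{t\to\infty}\av{F}_t/\rho(t).
\]
We allow the $g_r$ to be the translates of {\it any} such function $g$ with
$\nu[g]>0$. (If $g$ did not vanish on uniform configurations, rates would
become negative.) The temperature of SDC is $T=1/\nu[g]$. We call
$g_r=(1-m_r^2)/T$ the heat-bath coupling. In $d=2$ it is that of SDC, with
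$1/T=\frac14\ln3$. As in their measurements, we use the integrated response
$\chi(t,t')=\int_0^tdu\,R(u,t')$ and define
\[
X_t[B]=\lim_{t'\to\infty}\frac{T\chi(t,t')}{C(t,t')},\qquad
X_\infty[B]=\lim_{t\to\infty}X_t[B].
\]

Let $w_n(F;v)=\sum_{|S|=n}\widehat{P_vF}(S)$ and
$G_B=\sum_rg_r\partial_rB$. The overlap $b$ of $B$ with the slowest mode of
its parity is the large-$v$ limit of $w_1(B;v)$ for odd $B$, and of
$w_2(B;v)/\rho(v)$ for even $B$. We show below that $\nu$ and $b$ exist.
Our main result is that, {\it for every local $B$ with $b\ne0$,}
\begin{align}
X_\infty[B]&=\frac{T\,\nu[G_B]}{2b} &&(B\text{ odd}),\label{odd}\\
X_t[B]&=\frac{T\,\bar w(t)}{4b\,\rho(t)^2}+o(\rho(t)) &&(B\text{ even}),
\label{even}
\end{align}
{\it where $\bar w(t)=2t^{-2}\int_0^tdv\,(t-v)w_1(G_B;v)=O(\rho(t)^3)$.}

Three consequences stand out. First, $\rho(t)\sim\pi/\ln t$ in $d=2$, so that
$X_\infty=0$ for all these even observables and every $g$. Second, let
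$\phi_L$ be the mean spin in an $L\times L$ block. In $d=2$, for every $g$
and every odd $n$,
\begin{equation}
\label{block}
\lim_{L\to\infty}X_\infty[\phi_L^n]=\frac{3}{2(n+2)} .
\end{equation}
Third, let $\rho_3(t)$ be the probability that three random walkers, started
from independently chosen neighbors of the origin, occupy distinct sites
throughout $[0,t]$. For the energy $E$ of a bond or a site, with the
heat-bath coupling,
\begin{equation}
\label{energy}
X_t[E]\sim\frac{\rho_3(t)}{2\rho(t)^2} .
\end{equation}
In $d=2$, the probability that three walkers started from distinct sites
avoid one another up to time $t$ is asymptotic to a positive constant times
$(\ln t)^{-3}$ \cite{CMP,LTZ}. Thus $\rho_3\sim K(\ln t)^{-3}$ and
$X_t[E]\sim K/(2\pi^2\ln t)$. For every $d\ge3$, Eq.~(\ref{energy}) gives
$0<X_\infty[E]<\frac12$, with $X_\infty[E]=\frac12-\frac1{4d}+O(d^{-2})$
\cite{NOTEHIGH}. The Gaussian value is therefore missed even above the upper
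critical dimension.

The proofs rest on the standard duality with annihilating walks \cite{LIG}.
Attach independent unit-rate walkers $\xi^i$, with propagator $p_v$, to the
sites of a finite set $A$. Let $\tau_{ij}$ be their first meeting times, and
remove two walkers when they meet while both are still present. If $A_v$ is
the set of survivors, then $P_v\sigma_A=\Ex\,\sigma_{A_v}$. In particular
$\|P_vF\|\le\|F\|$ and $\av{F}_v=w_0(F;v)$.

We also need the potential kernel $a(z)$ \cite{SPITZER}, which is harmonic
off the origin, with $a(0)=0$ and $a(e)=1$. Two walkers at separation $z$
avoid each other up to time $v$ with probability $\sim a(z)\rho(v)$. In
$d=2$, $a(z)=\frac2\pi\ln(1+|z|)+O(1)$. In $d\ge3$, $\rho(\infty)>0$ and
$a(z)\to1/\rho(\infty)$. The probability that two walkers go, without
meeting, from two given sites at separation $z$ to two given sites at
separation $z'$ is \cite{NOTEPAIR}
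\begin{equation}
\label{pair}
q_v\sim a(z)\,a(z')\,[\rho(v)p_v(0)]^2 .
\end{equation}

We begin with the limit $t'\to\infty$. Survivors have never met each other,
walkers $k,l$ can annihilate only at time $\tau_{kl}$, and disjoint groups of
walkers are independent. Consider the event that $A_v$ is a given set of one
or two points and that an annihilation occurred after time $s$. Its
probability is at most $\sum_{k<l}{\rm Prob}(s<\tau_{kl}<\infty)$ times a
finite sum of propagators $p_v$ or $q_v$, and the first factor vanishes as
$s\to\infty$. We may therefore discard annihilations after $s$, let
$v\to\infty$, and then let $s\to\infty$. This yields
\begin{align}
\widehat{P_vB}(\{r\})&\sim b\,p_v(0),\nonumber\\
\widehat{P_vB}(\{r,r'\})&\sim2b\,a(r-r')[\rho(v)p_v(0)]^2
\label{modes}
\end{align}
for odd and even $B$ respectively.

The same argument with free end points shows that $b$ exists. For
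$B=\sigma_A$ with $|A|\ge2$ even, it equals $b(A)=\Ex\,a(Z)$, where $Z$ is the
separation of the survivors when their number first equals two ($Z=0$ if this
never happens). Here we used that $a(\xi^i-\xi^j)$ is a martingale up to
$\tau_{ij}$, which also bounds $b(A)$ by the sum of $a$ over the pairs of $A$.
In $d=2$, four walkers survive with probability $O(\rho^2)$, so that
$\nu[1-\sigma_A]=b(A)$. In $d\ge3$, $\nu$ exists because $\av{\sigma_A}_t$ is
monotone. Harmonicity of $a$ at $e$ gives $\nu[1-m_0^2]=1$, which justifies
the normalization of the heat-bath coupling.

At fixed $t$, sets of three or more points contribute negligibly to
(\ref{CR}), and (\ref{modes}) may be inserted term by term \cite{NOTEMANY}.
Up to a factor common to $R$ and $C$, $P_vB$ is thus replaced by
$M=\sum_r\sigma_r$ or by $Q=\sum_r\sigma_r\Phi_r$, where
$\Phi_r=\sum_za(z-r)\sigma_z$. Since $\partial_rQ=2\Phi_r$, we find
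$X_t=TN_t/D_t$, with
\begin{equation}
\label{NDodd}
N_t=\int_0^t\!du\,\av{G_B}_u,\qquad D_t=\av{MB}_t
\end{equation}
for odd $B$, and, for even $B$,
\begin{equation}
\label{NDeven}
N_t=2\!\int_0^t\!\!du\sum_r\av{\Phi_rg_r\partial_rB}_u,\quad
D_t={\rm Cov}_t(Q,B).
\end{equation}

To let $t\to\infty$ we separate scales by powers of $\lambda=\ln t$, as in
Refs.~\cite{CMP,LTZ}, and write $\rho=\rho(t)$. A time $v$ is {\it late} if
$t\lambda^{-10}\le v\le t$. A set of bounded size is {\it sparse} if the
distances between its points, and from them to the origin, lie between
$\sqrt t\,\lambda^{-\alpha}$ and $\sqrt t\,\lambda^{\alpha}$. The constant
$\alpha\ge10$ may increase from one step to the next. Uniformly over late
times and such distances, $\rho(v)\sim\rho$ and $a(z)\sim1/\rho$, and two
walkers meet before time $t$ with probability $o(1)$ \cite{LTZ,SPITZER}.
Since $p_v=O(v^{-d/2})$, walkers started within $\sqrt t\,\lambda^\alpha$ of
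the origin form a sparse set at a late time with probability
$1-O(\lambda^{-10})$. The exceptional event contributes $O(\lambda^{-9})$ to
averages weighted by $a$.

For $S$ sparse and $v$ late, we have in norm
\begin{multline}
\label{decouple}
P_v[(1-\sigma_0\sigma_e)\sigma_S]\\
=\Ex\Big[(1-\sigma_{\xi^0_v}\sigma_{\xi^e_v})\prod_{i\in S}\sigma_{\xi^i_v};
\,\tau_{0e}>v\Big]+o(\rho).
\end{multline}
To see this, run the duals of $S$ and $S\cup\{0,e\}$ with the same walkers.
Up to time $\sqrt t$, the distances other than that of the pair $0,e$ change
by less than a factor two, except with probability $O(t^{-1/3})$. If
$\tau_{0e}\le\sqrt t$, the two duals then coincide and cancel. The event
$\tau_{0e}>\sqrt t$ has probability $O(\rho)$, and on it another pair meets
before $t$ with conditional probability $o(1)$. Without such a meeting the two
sides of (\ref{decouple}) agree. For $F_S=(1-\sigma_0m_0)\sigma_S$ and
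$n\le|S|$, it follows that
\begin{equation}
\label{FS}
\|P_vF_S\|=O(\rho),\quad w_n(F_S;v)=\rho\,\delta_{n,|S|}+o(\rho).
\end{equation}

The key step uses the relations $\cL M=0$ and $\cL\Phi_0=\sigma_0$, together
with the fact that $\cL Q=2\sum_r\sigma_r^2$ is constant and drops out of
covariances. For odd $F$, differentiating $\av{\Phi_0P_{t-s}F}_s$ with the
help of (\ref{gamma}) gives the exact identity
\begin{multline}
\label{duhamel}
\av{\Phi_0F}_t=\av{\Phi_0P_tF}_0+\int_0^t\!ds\sum_S\widehat{P_{t-s}F}(S)\\
\times\Big[\av{\sigma_0\sigma_S}_s
+2\sum_{r\in S}a(r)\av{(1-\sigma_rm_r)\sigma_{S\setminus r}}_s\Big].
\end{multline}
Let $F$ have bounded norm and degree, and support within a distance $\ell$ of
the origin. Then (\ref{duhamel}) is $O(t\ln(t+\ell))$. Suppose further that
$\ell\le\sqrt t\,\lambda^\alpha$ and that $\|P_vF\|=O(\eta)$ at late times,
with $\eta\ge\rho^3$. The initial term, the times at which $s$ or $t-s$ is not
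late, and the sets which are not sparse contribute $O(t\lambda^{-9})$. In the
remaining terms $\av{\sigma_0\sigma_S}_s=o(1)$, and by (\ref{FS}) with $n=0$
the bracket equals $2\delta_{|S|,1}+o(1)$. Hence
\begin{equation}
\label{key}
\av{\Phi_0F}_t=2\int_0^tdv\,w_1(F;v)+o(t\eta).
\end{equation}

With $M$ in place of $\Phi_0$, the first term of the bracket is absent and
$a$ is replaced by $1$, so the bracket is $2\rho\,\delta_{|S|,1}+o(\rho)$.
In (\ref{NDodd}) this gives $D_t\sim2b\rho t$. As $\rho$ is slowly varying,
$N_t=\rho t\,(\nu[G_B]+o(1))$, and (\ref{odd}) is proved.

For even $B$, the analog of (\ref{duhamel}) is
\begin{multline*}
D_t=O(\lambda)+4\int_0^t\!ds\sum_S\widehat{P_{t-s}B}(S)\\
\times\sum_{r\in S}\av{\Phi_r(1-\sigma_rm_r)\sigma_{S\setminus r}}_s .
\end{multline*}
By the crude bound on (\ref{duhamel}), we may keep only late times and sparse
sets, at a cost $O(t^2\lambda^{-9})$. Equations (\ref{FS}) and (\ref{key}),
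applied at time $s$ with $\eta=\rho(s)$, show that each average is
$2s\rho\,\delta_{|S|,2}+o(t\rho)$. The coefficients of the nonempty sets have
total modulus $O(\rho)$, and those of the pairs sum to $b\rho+o(\rho)$.
Therefore
\begin{equation}
\label{D}
D_t\sim8b\rho^2t^2 .
\end{equation}

For $N_t$ we take $F=g_r\partial_rB$ and claim that $\eta=\rho^3$ is allowed.
This is obvious for $d\ge3$. In $d=2$, the terms of degree three or more in
$P_{\sqrt t}F$ have norm $O(\lambda^{-3})$, by the three-walker estimate
quoted above. Now $F$, hence $P_{\sqrt t}F$, vanishes when all spins are up.
The linear coefficients must then also sum to $O(\lambda^{-3})$. Their first
absolute moment is $O(t^{1/4})$, and
$\sum_z|p_v(z-z')-p_v(z)|=O(|z'|/\sqrt v)$. At late times the linear part has
thus evolved into a function of norm $O(\lambda^{-3})$, which proves the
claim. Equation (\ref{key}) now gives $N_t=2t^2\bar w(t)+o(t^2\rho^3)$ with
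$\bar w=O(\rho^3)$. Together with (\ref{D}), this is (\ref{even}).

For $B=\sigma_0\sigma_e$ we have $b=1$, and the heat-bath coupling gives
$TG_B=(1-m_0^2)\sigma_e+(1-m_e^2)\sigma_0$. The first term is the average of
$\sigma_e-\sigma_e\sigma_{e'}\sigma_{e''}$ over the neighbors $e',e''$ of the
origin. For this difference, $w_1$ is zero if two of the sites coincide, and
is otherwise the probability that the three walkers have not met. Thus
$Tw_1(G_B;v)=2\rho_3(v)$, which proves (\ref{energy}). The site energy
$-\frac12\sigma_0H_0$ gives the same ratio, since $b$ and $G_B$ are linear in
$B$. The origin of $X_\infty[E]=0$ in $d=2$ is now apparent. The response
requires three mutually avoiding walkers, hence three constraints, whereas the
correlation requires only two.

It remains to prove (\ref{block}). We set $d=2$ and use $t=L^2$ merely as the
scale that defines $\lambda$ and sparseness. Uniformly over sparse sets of
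even size $n$,
\begin{equation}
\label{cn}
b(A)=[c_n+o(1)]\frac\lambda\pi,\qquad c_n=\frac{3n}{2(n+1)} .
\end{equation}
Indeed, the sum of $a$ over all pairs of survivors is a martingale between
annihilations. Initially each pair contributes $\lambda/\pi+o(\lambda)$. When
$n'\ge4$ survivors undergo their next annihilation, at time $\tau$, one pair
contributes zero. Each of the others contributes $\pi^{-1}\ln(1+\tau)$, with a
mean error $o(\lambda)$ \cite{NOTESTOP}. The mean contribution of a pair is
thus multiplied by
\[
\binom{n'}2\Big/\Big[\binom{n'}2-1\Big]=\frac{c_{n'}}{c_{n'-2}} .
\]
Taking the product over $n'=n,n-2,\dots,4$, with $c_2=1$, gives (\ref{cn}).
Note that $c_n=\int_0^1(1-\phi^n)d\phi/\int_0^1(1-\phi^2)d\phi$. The flat
weight is the quasi-stationary law of the Fisher-Wright diffusion, which Cox
and Griffeath showed to govern block averages \cite{COXG}.

Now let $n$ be odd, $S$ a sparse set of $n-1$ points, and $U$ a fixed even
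set. Then $\nu[(1-\sigma_U)\sigma_S]=b(U\cup S)-b(S)$. The Markov property
gives $b(A)=\Ex\,b(A_v)$, which we use at $v=t\lambda^{-2\alpha-4}$. By then
the walkers from $S$ have met no other walker, except with probability
$O(\lambda^{-4})$. If $U_v$ is empty, the two terms cancel. It has two points
with probability $[b(U)+o(1)]\pi/\lambda$, and more with probability
$O(\lambda^{-2})$. The evolved sets are sparse, for a larger $\alpha$, with
probability $1-O(\lambda^{-10})$. Since $b$ is $O(\lambda)$ on sparse sets and
in root mean square, (\ref{cn}) yields
\[
\nu[(1-\sigma_U)\sigma_S]\to(c_{n+1}-c_{n-1})\,b(U)=\frac{3\,b(U)}{n(n+2)} .
\]
Every allowed $g$ is a combination of functions $1-\sigma_U$, so
\begin{equation}
\label{univ}
\nu[g_0\sigma_S]\big/\nu[g]\to\frac3{n(n+2)} .
\end{equation}
Finally, $\phi_L^n$ is the average of $\sigma_{r_1}\cdots\sigma_{r_n}$ over
independent sites of the block, and has $b=1$ by recurrence. With probability
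$1-o(1)$, each of these sites sees the others as a sparse set, and the
remaining terms of $\nu[G_B]$ are bounded by $n\,\nu[|g|]$. Inserting
(\ref{univ}) in (\ref{odd}) gives (\ref{block}).

In summary, the equal-time temperature of SDC is exact for products of spins,
but for positive rates it extends to all local observables only under
detailed balance. At the voter point, Eqs.~(\ref{odd}) and (\ref{even})
replace the single value $\frac12$ by a formula for general observables, and
confirm the suspicion of SDC that $X_\infty$ depends on the observable. In
two dimensions the values $3/[2(n+2)]$ and $0$ are independent of the
coupling to the field. We expect them to hold throughout the voter class, but
have proved them only for the voter model itself and for the integrated ratio.
Observables with $b=0$ and the Ising critical line remain open.

\begin{thebibliography}{99}
\bibitem{NOTEMULT} The multiplicative coupling $g_r=\beta(1-\sigma_rf_r)$, of
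the type used in \cite{CS}, makes (\ref{bdyn}) equal to $\beta$ identically.
But $\beta$ is then a free parameter, which the unperturbed dynamics does not
select. Our results at the voter point cover this coupling too.
\bibitem{NOTEHIGH} Positivity follows from transience. Let
$q=1-\rho(\infty)$ be the return probability and $\epsilon=(2d)^{-2}$. Let the
three walkers coalesce on meeting. Call $u=1-\rho_3(\infty)$ the probability
of some merger, and $p$ that of a complete merger. Each pair merges with
probability $q$, so $3q=u+2p$. Unless all three start together, the first
merger leaves two walkers on distinct sites, and these meet with probability
at most $q$. Hence $p\le\epsilon+q(u-\epsilon)$, and
\[
X_\infty[E]\le\frac12\,\frac{1+2\epsilon}{1+q(1-2q)} .
\]
For $d=3$, $q=0.3405\ldots$ and the bound is below $0.477$. For $d\ge4$ it is
below $\frac12$, because $q\ge1/2d$ and, $q$ being decreasing in $d$,
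$1-2q>0.31>1/d$. The expansion follows from $q=1/2d+O(d^{-2})$ and
$p=O(d^{-2})$.
\bibitem{NOTEPAIR} The separation is a rate-two walk killed at the origin,
with kernel $\tilde p_v(z,z')\sim a(z)a(z')\rho(v)^2p_{2v}(0)$. For $d=2$ this
is the theorem of \cite{UCH}, averaged over the Poisson number of steps. For
$d\ge3$, a bridge of duration $v$ visits the origin during $[s,v-s]$ with
probability $O(s^{1-d/2})$, and its two ends become independent free walks.
Given the path of the separation, each step belongs to either walker with
probability $\frac12$. The coordinates of one walker are then independent
shifted binomials, with means fixed by the end points. Each has $2v/d+o(v)$
trials, up to an event of superpolynomially small probability. The local limit
theorem supplies a factor $(d/\pi v)^{d/2}$, which gives (\ref{pair}).
For dominated convergence, note that the separation follows a given path of
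$\ell$ steps in time $\ell$ with probability at least $c^\ell$, for some
$c>0$, and that $\tilde p_v(e,e)$ and $\rho(v)$ decrease with $v$. Joining $e$
to $z$ and $z'$ to $e$ shows that $q_v/[\rho(v)p_v(0)]^2$ grows at most
exponentially in $|z|+|z'|$, uniformly in large $v$. The same holds for the
avoidance probability divided by $\rho(v)$. Displacements in a fixed time have
lighter, Poisson, tails.
\bibitem{NOTEMANY} Both $C(t,t')$ and $R(u,t')$, $u\le t$, have the form
$\sum_S\widehat{P_vB}(S)\Lambda(S)$, with $\Lambda$ and $|S|$ bounded. For
large $\ell$, group the points of $S\cup\{0\}$ into clusters by joining those
closer than $\ell$. Except with probability $O(e^{-c\ell\ln\ell})$, no dual
walker makes $\ell/3$ steps in the fixed time $t$, and the clusters are
independent. Up to this error, spin reversal makes $\Lambda(S)$ vanish unless
all clusters away from the origin are even. The cluster of the origin must
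also contain a point of $S$, because $\Lambda$ is a covariance with $B$ or
involves $\partial_rB\,\partial_r\sigma_S$. For $|S|\le2$, $\Lambda$ thus
decays faster than exponentially. This justifies the termwise limits, and the
sums and summations by parts involving $M$, $\Phi_r$ and $Q$. For $|S|\ge3$,
take $\ell=\ln v$. At least two walkers (odd $B$) or three (even $B$) must
each lie within $O(\ell)$ of the origin or of a reference walker in their
cluster. This has probability $v^{-d+o(1)}$ or $v^{-3d/2+o(1)}$ at most, which
is negligible compared with (\ref{modes}).
\bibitem{NOTESTOP} Optional stopping applies because, on the event that four
walkers $i,j,k,l$ survive to time $s$, the mean of $a(\xi^i_s-\xi^j_s)$ is at
most $a(\xi^i_0-\xi^j_0)\,{\rm Prob}(\tau_{kl}>s)\to0$. Let $\tau=\tau_{kl}$.
Any other pair contains a walker $i\notin\{k,l\}$, which is a free walk given
all the other paths. The bound $p_v=O(1/(1+v))$ then shows that the positive
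part of $\pi^{-1}\ln(1+\tau)-a(\xi^i_\tau-\xi^j_\tau)$ has bounded mean. With
the martingale identity, this gives $\Ex\ln(1+\tau)=O(\lambda)$ for each of
the annihilations considered. Conversely, the displacements at all times $v$
are at most $Y\sqrt{1+v}\,\ln(2+v)$, with $Y$ of finite mean, by Doob's
inequality on dyadic intervals. The initial distances are at most
$\sqrt t\,\lambda^\alpha$, and $\tau\ge t\lambda^{-2\alpha-4}$ with
probability $1-O(\lambda^{-4})$. By Jensen's inequality the negative part
therefore has mean $O(\ln\lambda)$.
\end{thebibliography}

\end{document}
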